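\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\tilde\Gamma}
\newcommand{\deps}{\delta_\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf 7D supersymmetric Yang-Mills\\[2mm] beyond toric geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the perturbative partition function of 7D maximally supersymmetric Yang-Mills theory without assuming toric symmetry. For any Sasaki-Einstein manifold we express the one-loop determinant exactly through local contributions of closed Reeb orbits. The formula holds at the Einstein point as well as for squashed geometries, and it contains the toric factorisation as a special case. For 3-Sasaki manifolds we prove the conjectured factorisation into $S^3\times\C^2$ blocks, using only one suitable Killing vector. We also sum the conjectured contribution of point-like instantons. Finally we show that on proper $G_2$-manifolds the standard supercharge admits no localising term.
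\end{abstract}

\tableofcontents

\section{Introduction}

Since Pestun's calculation on $S^4$ \cite{Pestun}, localisation has reduced many supersymmetric path integrals on compact manifolds to matrix integrals, see \cite{Review}. In odd dimensions the integrands are built from multiple sine functions, which split into blocks attached to closed Reeb orbits. Such factorisations are the main guide to the non-perturbative answer when the localisation locus is out of reach, as in 5D \cite{QTWZ}. In 7D they have so far been available only for very symmetric manifolds.

The 7D theory was localised on $S^7$ in \cite{MZ}. Polydorou, Roc\'en and Zabzine \cite{PRZ} placed it on manifolds with Killing spinors. For \emph{toric} Sasaki-Einstein manifolds they found the perturbative partition function and factorised it into $S^1\times\C^3$ blocks, using \cite{Winding}. They conjectured a second factorisation, into $S^3\times\C^2$ blocks, for 3-Sasaki manifolds with toric symmetry, and they left the proper $G_2$ case open. The perturbative answer was later found for \emph{hypertoric} 3-Sasaki manifolds \cite{Rocen,IQRZ}. A factorisation into `fractional' double sines is stated in \cite{IQRZ}, with the proof deferred, and we know of no published proof. Off-shell theories on $G_2$-structure manifolds were constructed in \cite{Prins}, and membrane instantons on $S^7$ were studied in \cite{MNT}.

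Our aim is to treat every class of manifolds with positive Killing spinors. The first result, \eqref{main}, gives the one-loop determinant on an arbitrary Sasaki-Einstein manifold in terms of closed Reeb orbits. No symmetry beyond the Reeb flow is needed, and the Reeb vector may be real and irregular. The second result, \eqref{3Smain}, proves the 3-Sasaki conjecture and extends it beyond the hypertoric class. The third is that the standard localisation argument is impossible on proper $G_2$-manifolds.

From the path integral we take only the one-loop formula of \cite{PRZ}, which rests on Schmude's reduction to holomorphic functions \cite{Schmude}. Evaluating multiple sines by residues goes back to Narukawa \cite{Narukawa}. Fixed point formulas for the character of a cone, and for the related contact index, appear in \cite{MSY,Fitz}. Our approach is to ask only for the \emph{poles} of this character, which can be computed locally by Thomason's theorem \cite{Thomason}.

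In section \ref{sec:sym} we recall the perturbative partition function and write the determinant as a contour integral. In section \ref{sec:SE} we evaluate this integral on Sasaki-Einstein manifolds, with applications to asymptotics and point-like instantons. Section \ref{sec:3S} deals with 3-Sasaki manifolds and section \ref{sec:G2} with proper $G_2$-manifolds. Section \ref{sec:summary} collects the results and the remaining problems. The analytic estimates and the K-theory calculations are in two appendices.

\section{7D supersymmetric Yang-Mills}\label{sec:sym}

\subsection{Perturbative partition function}

Let $X$ be a compact connected Sasaki-Einstein 7-manifold whose cone $C(X)=X\times\R^+$ has a holomorphic volume form $\Omega$. This is automatic if $X$ is simply connected. Adding the apex to $C(X)$ gives a normal affine variety with a rational Gorenstein singularity \cite{vC,CS}. We denote its ring of functions by $\A$.

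A torus $T$ of automorphisms containing the Reeb flow grades this ring, $\A=\bigoplus_m\A_m$. We pick homogeneous generators $z_1,\dots,z_d$ with weights $w_1,\dots,w_d$. As in \cite{PRZ} the Reeb vector may be squashed and complex,
\begin{equation}
R=R_0+i\zeta\,,\qquad R_0,\zeta\in \mathrm{Lie}\,T\,,\qquad w_k\cdot R_0>0\,.
\end{equation}
We set $\w_k=w_k\cdot R$ and write $\Delta$ for the charge of $\Omega$ under $R$. At the Einstein point $\zeta=0$ and $\Delta=4$. Once $R$ is chosen we shrink $T$ to the smallest torus whose Lie algebra contains $R_0$ and $\zeta$. Then $m\mapsto m\cdot R$ is injective on weights.

The expansion around the trivial connection gives \cite{PRZ,IQRZ}
\begin{align}
Z^{\rm pert}_X&=\int d\sigma\, e^{-\frac{24}{g_7^2}V_7\Tr\sigma^2}\prod_\beta S_X(i\langle\sigma,\beta\rangle)\,,\label{Zpert}\\
S_X(x)&=\prod_m\left(\frac{m\cdot R+x}{m\cdot R+\Delta-x}\right)^{\dim\A_m}\,.\label{SX}
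\end{align}
Here $\sigma$ runs over the Cartan subalgebra, $\beta$ over the roots, and $V_7$ is the volume. The numerator and denominator are $\zeta$-function regularised separately. For toric $X$ the function $S_X$ is the generalised quadruple sine of the moment map cone.

\subsection{Integral representation}

Let $g_t\in T_\C$ be the element on which the character $e^m$ equals $e^{t\,m\cdot R}$. By Hilbert's syzygy theorem the character of $\A$ is rational, so
\begin{equation}\label{H}
H(t)=\sum_m\dim\A_m\,e^{t\,m\cdot R}=\frac{\sum_j c_j\,e^{\lambda_jt}}{\prod_{k=1}^d(1-e^{\w_kt})}\,,
\end{equation}
with finitely many integers $c_j$. The series converges for real $t<0$, and we use the right-hand side to continue it. Since $\A$ is Gorenstein of dimension four, Stanley's functional equation \cite{Stanley} reads
\begin{equation}\label{fe}
H(-t)=e^{\Delta t}H(t)\,.
\end{equation}

We fix the contour
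\begin{equation}
\mathcal C:\quad t=s+i(\ell_0+\theta|s|)\,,\qquad s\in\R\,.
\end{equation}
The constants $\ell_0,\theta>0$ are so small that all zeros of our denominators in the upper half plane lie above $\mathcal C$. We call $x$ \emph{large} if $\im x>C(1+|\re x|)$ for a sufficiently big constant $C$, and for such $x$ we define
\begin{equation}
I[f](x)=\int_{\mathcal C}e^{xt}f(t)\,\frac{dt}{t}\,.
\end{equation}
In appendix \ref{app:sine} we show that $S_X$ is meromorphic and that, for large $x$,
\begin{equation}\label{intrep}
\log S_X(x)=\frac{\pi i}{4!}B_X(x)+I[H](x)\,,\qquad B_X(x)=4!\Res_{t=0}\frac{e^{xt}H(t)}{t}\,.
\end{equation}
The polynomial $B_X$ generalises the Bernoulli polynomial $B_{4,4}$. We also show there that the contour can be closed. If $f$ is a finite sum of terms $c\,e^{\lambda t}/\prod_k(1-c_ke^{\alpha_kt})$, then
\begin{equation}\label{res}
I[f](x)=2\pi i\sum_{\im t_*>0}\Res_{t=t_*}\frac{e^{xt}f(t)}{t}\,.
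\end{equation}
The sum means the limit over $|t_*|<\rho_n$, for a suitable sequence $\rho_n\to\infty$. Thus, apart from $B_X$, the determinant depends only on the poles of $H$ in the upper half plane.

\section{Factorisation for Sasaki-Einstein manifolds}\label{sec:SE}

\subsection{Closed Reeb orbits}\label{sec:orbits}

The poles of $H$ come from fixed points of $g_t$, so we begin by finding these. Any $t_*$ in the upper half plane can be written uniquely as
\begin{equation}
t_*=\frac{i\ell}{1+ic}\,,\qquad \ell>0\,,\quad c\in\R\,.
\end{equation}
A point $p\in C(X)$ is fixed by $g_{t_*}$ precisely when
\begin{equation}\label{fixed}
t_*\w_k\in2\pi i\Z\qquad\text{for all $k$ with } z_k(p)\neq0\,.
\end{equation}
The real part of this condition is $w_k\cdot(\zeta-cR_0)=0$. In other words $p$ lies over
\begin{equation}\label{Xc}
X_c=\{p\in X\,|\,\zeta(p)=cR_0(p)\}\,,
\end{equation}
which is non-empty for finitely many $c$ only. The imaginary part then says that the $R_0$-orbit of $p$ closes after time $\ell$. We write $X_{c,\ell}\subset X_c$ for the submanifold of such points. For real $R$ only $c=0$ occurs, and $X_0=X$.

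Let $F$ be a component of $X_{c,\ell}$. By \eqref{fixed} and the injectivity of $m\mapsto m\cdot R$, the weights of the coordinates that do not vanish on $C(F)$ generate a lattice $\Z m_F$ of rank one. We take $m_F\cdot R_0>0$. Hence $T_\C$ acts on $C(F)$ through $\C^*$, and
\begin{equation}
V_F=C(F)/\C^*
\end{equation}
is a projective orbifold, the space of orbits in the family. It has an ample orbifold line bundle $L$, such that sections of $L^k$ are functions of weight $km_F$.

The kernel of $m_F$ acts trivially on $C(F)$, and its characters extend to $T_\C$. Any equivariant bundle on $C(F)$ is therefore a sum of bundles on $V_F$ twisted by characters. For the conormal bundle we denote the Chern roots by $u_j$ and the accompanying characters by $n_j$. With $u_0=c_1(L)$, $\w_F=m_F\cdot R$ and $\eps_j=n_j\cdot R$ we define
\begin{equation}\label{HF}
H_F(t)=\int_{V_F}\frac{\Td(V_F)}{(1-e^{t\w_F+u_0})\prod_j(1-e^{t\eps_j+u_j})}\,.
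\end{equation}
In appendix \ref{app:K} we prove that
\begin{equation}\label{polar}
H(t)-\sum_{F\subset X_{c,\ell}}H_F(t)\quad\text{is regular at } t=\frac{i\ell}{1+ic}\,.
\end{equation}
In particular $H$ has no pole there if $X_{c,\ell}$ is empty. The same holds for the character of the sections of an equivariant bundle $E$, once $\ch E$ is inserted in \eqref{HF}.

\subsection{Factorisation}

We now combine \eqref{intrep}, \eqref{res} and \eqref{polar}, and collect the poles with the same $c$. \emph{For every $X$ and $R$ as in section \ref{sec:sym}, and for large $x$,}
\begin{equation}\label{main}
S_X(x)=e^{\frac{\pi i}{4!}B_X(x)}\prod_c\mathcal Z_c(x)\,,\qquad
\log\mathcal Z_c(x)=2\pi i\sum_{\ell>0}\sum_{F\subset X_{c,\ell}}\Res_{t=\frac{i\ell}{1+ic}}\frac{e^{xt}H_F(t)}{t}\,.
\end{equation}
Each $\log\mathcal Z_c$ converges by itself in the sense of \eqref{res}, since it is the integral around a thin sector containing one ray of poles. The block $\mathcal Z_c$ depends only on $X_c$ and its normal bundle.

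Suppose that $\zeta$ is parallel to $R_0$ only along finitely many circles $F$. Each $V_F$ is then a point, and $F$ contributes at $t_*=2\pi in/\w_F$ for $n\geq1$. Put
\begin{equation}\label{zq}
z_F=e^{2\pi ix/\w_F}\,,\qquad q_{F,j}=e^{2\pi i\eps_j/\w_F}\,,\quad j=1,2,3\,.
\end{equation}
Up to a positive factor, $\im(\eps_j/\w_F)$ is the weight of $\zeta-cR_0$ on a normal direction. It is non-zero because $F$ is isolated in $X_c$, so $|q_{F,j}|\neq1$. The residues add up to
\begin{equation}\label{qfac}
-\sum_{n\geq1}\frac{z_F^n}{n\prod_j(1-q_{F,j}^n)}=\log\,(z_F|q_{F,1},q_{F,2},q_{F,3})_\infty\,,
\end{equation}
the logarithm of the $q$-shifted factorial \cite{Narukawa}. By analytic continuation we obtain, for all $x$,
\begin{equation}\label{isolated}
S_X(x)=e^{\frac{\pi i}{4!}B_X(x)}\prod_F(z_F|q_{F,1},q_{F,2},q_{F,3})_\infty\,.
\end{equation}
For toric $X$ this is the factorisation of \cite{Winding,PRZ}. We see that it requires only isolated orbits, while \eqref{main} has no such restriction.

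\subsubsection{Examples}

The Stiefel manifold $V_{5,2}$ is the link of $z_1z_2+z_3z_4+z_5^2=0$. It is neither toric nor 3-Sasakian. The charges obey $\w_1+\w_2=\w_3+\w_4=2\w_5$. For generic $\zeta$ the circles $F$ lie on the first four coordinate axes, so \eqref{isolated} has four factors. On the $z_1$-axis, for instance, $\w_F=\w_1$ and $(\eps_j)=(\w_3,\w_4,\w_5)$. This agrees with the residues of
\begin{equation}
H(t)=\frac{1-e^{(\w_1+\w_2)t}}{\prod_{k=1}^5(1-e^{\w_kt})}\,.
\end{equation}

At the other extreme are the links of $z_1^{a_1}+\dots+z_5^{a_5}=0$ with $\zeta=0$. They include Sasaki-Einstein metrics on all homotopy 7-spheres \cite{BGK}. Here $X_{0,\ell}$ is the sub-link on which $z_k=0$ unless $\ell\w_k\in2\pi\Z$. It is empty if only one coordinate survives. Correspondingly, the zero in the numerator of $H=(1-e^{a_1\w_1t})/\prod_k(1-e^{\w_kt})$ then cancels the pole.

\subsection{Asymptotics}

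Let $R$ be real and expand $H=\sum_kh_kt^{-k}$ at the origin. The leading coefficient is $h_4=\mathrm{Vol}(X)/\mathrm{Vol}(S^7)$ \cite{MSY,CS}, and \eqref{fe} gives $h_3=-\Delta h_4/2$. By \eqref{polar} we can raise the tip of $\mathcal C$ to any $i\ell$ with $\ell$ below the shortest period of the Reeb flow. Since $S_X(-iy)=\overline{S_X(iy)}$ for real $y$, equation \eqref{intrep} gives
\begin{equation}\label{asym}
\log S_X(iy)S_X(-iy)=-\frac{\pi\Delta}{6}\frac{\mathrm{Vol}(X)}{\mathrm{Vol}(S^7)}|y|^3-2\pi h_1|y|+O(e^{-\ell|y|})\,.
\end{equation}
For the sphere this reproduces the asymptotics in \cite{MNT}. The poles of \eqref{SX} lie on the positive real axis, away from the integration contour. For a semisimple gauge group the cubic term dominates any Gaussian. Therefore \eqref{Zpert} converges on every $X$ and is an entire function of $1/g_7^2$.

\subsection{Point-like instantons}

It was conjectured in \cite{PRZ} that each factor in \eqref{isolated} should be completed to the Nekrasov partition function on $S^1\times\C^3$. We do not prove this gluing rule, but we can evaluate the product that it predicts. A 5D calculation of this kind appears in \cite{QTWZ2}.

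Take gauge group $U(N)$ and drop the label $F$. Write $[y]=y^{1/2}-y^{-1/2}$ and $\mathsf k=q_1q_2q_3$, and let $(-1)^Np$ count instantons. The instanton factor is independent of $\sigma$ and equals
\begin{equation}\label{DT}
Z^{\rm inst}=\exp\sum_{k\geq1}\frac{f(p^k,q_j^k)}{k}\,,\qquad
f=\frac{[\mathsf k^N]}{[\mathsf k][\mathsf k^{N/2}p][\mathsf k^{N/2}p^{-1}]}\,\frac{[q_1q_2][q_1q_3][q_2q_3]}{[q_1][q_2][q_3]}\,.
\end{equation}
For $N=1$ this is Nekrasov's formula \cite{Nekrasov}, proved in \cite{Okounkov}, and for general $N$ it is proved in \cite{FMR}. Expanding in $p$ gives
\begin{equation}\label{fexp}
f=\sum_{n\geq1}\sum_{l=1}^{Nn}p^n\,\mathsf k^{\,l-Nn/2}\,\frac{\mathsf k-\mathsf k^{-1}+\sum_j(q_j^{-1}-q_j)}{\prod_j(1-q_j)}\,.
\end{equation}

The action of a point-like instanton is proportional to the length of its orbit, so we set $(-1)^Np=e^{2\pi i\tau/\w_F}$ with one coupling $\tau$. The $\eps_j$ are defined modulo $\w_F$, and because of $\Omega$ we can choose them with $\w_F+\sum_j\eps_j=\Delta$. Then $\mathsf k^{1/2}=-e^{\pi i\Delta/\w_F}$, the signs cancel, and
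\begin{equation}
p^n\,\mathsf k^{\,l-Nn/2}=e^{2\pi ix_{nl}/\w_F}\,,\qquad x_{nl}=n\tau+\left(l-\tfrac{Nn}2\right)\Delta\,.
\end{equation}
The numerator in \eqref{fexp} is the restriction to the orbit of a virtual bundle defined on the whole cone,
\begin{equation}
\E=K-K^{-1}+\Theta-\Omega^1\,,
\end{equation}
where $K$, $\Theta$ and $\Omega^1$ are the canonical, tangent and cotangent bundles. Let $H_\E(t)$ be the character of its sections. The calculation leading to \eqref{qfac}, with $\ch\E$ inserted, gives
\begin{equation}
\sum_F\log Z^{\rm inst}_F=-\sum_{n,l}I[H_\E](x_{nl})\,.
\end{equation}
For large $\tau$ the sums are geometric and converge uniformly on $\mathcal C$. We find
\begin{equation}\label{inst}
\prod_FZ^{\rm inst}_F=\exp\left(-\int_{\mathcal C}\frac{dt}{t}\,\frac{\sinh(N\Delta t/2)}{2\sinh(\Delta t/2)}\,\frac{e^{\Delta t/2}H_\E(t)}{\cosh\tau t-\cosh(N\Delta t/2)}\right).
\end{equation}
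The right-hand side is holomorphic in $R$ near every real Reeb vector. So the conjectured product has a finite limit at the Einstein point, although the separate factors require $|q_j|\neq1$. The integral also makes sense for every $X$. The combination $\Theta-\Omega^1$ is familiar from the index of eleven-dimensional supergravity \cite{Nekrasov}, and it enters the M-theory proposal of \cite{BGGPS}.

\section{3-Sasaki manifolds}\label{sec:3S}

Let $X$ be 3-Sasakian, with Reeb vectors $R_1,R_2,R_3$. They generate an $SU(2)$ action whose orbits we call leaves. Let $\zeta$ be a Killing vector that preserves the three contact structures and is \emph{tangent to finitely many leaves only}. Equivalently, it has isolated zeros on the 4D orbifold of leaves. We take
\begin{equation}
R=R_1+i\zeta\,.
\end{equation}
On a hypertoric manifold a generic generator of the two-torus qualifies, since a two-torus acting on a 4D orbifold has isolated fixed points. There are also examples outside this class, such as the cohomogeneity one manifolds over Hitchin's orbifolds \cite{GWZ}. There a circle in $SO(3)$ has two fixed points on the base $S^4$.

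\subsection{Geometry near a leaf}

Let $Y$ be a leaf to which $\zeta$ is tangent. Leaves are totally geodesic and of constant curvature \cite{BG}, and
\begin{equation}
C(Y)=(\C^2\setminus0)/\G\,,\qquad \G\subset SU(2)\,,\qquad r=|\G|\,.
\end{equation}
The curvature of a cone annihilates the Euler vector. The three complex structures are parallel, so it also annihilates the $R_a$. These four vectors span the tangent space of $C(Y)$. By the pair symmetry of the curvature tensor, the normal bundle of $C(Y)$ is therefore flat.

Let $U$ be the space of linear functions on $\C^2$. Let $W$ be the space of parallel conormal $(1,0)$-forms on the covering $\C^2\setminus0$. After passing to a finite cover of $T$, both are two-dimensional representations of $T\times\G$. The vector $R_1$ acts on both with weight one, because $\nabla R_1$ is the complex structure. The group $\G$ and the flow of $\zeta$ act through $SU(2)$, because they preserve the hyperk\"ahler structure. In this section we write the charges under $R$ as
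\begin{equation}
U:\ \w_{1,2}=1\pm ia\,,\qquad W:\ \w_{3,4}=1\pm ib\,,\qquad a,b\geq0\,.
\end{equation}

We must have $a\neq b$. To see this, note that $\zeta-aR_1$ vanishes along a circle in $Y$. If $a=b$, its linearisation there has a kernel normal to $Y$. The zero set of a Killing vector is a submanifold tangent to this kernel, so $\zeta$ would be tangent to infinitely many leaves.

\subsection{Factorisation}

For $\gamma\in\G$ let $y_1,y_2$ and $y_3,y_4$ be the eigenvalues of $(g_t,\gamma)$ on $U$ and $W$. Each $y_k$ is $e^{\w_kt}$ times an $r$-th root of unity, and $y_1y_2=y_3y_4$. Define
\begin{equation}
P_U=(1-y_1)(1-y_2)\,,\qquad P_W=(1-y_3)(1-y_4)\,,\qquad D=P_W-P_U\,.
\end{equation}
The relation $y_1y_2=y_3y_4$ implies that $D$ factorises in two ways,
\begin{equation}\label{D}
D=y_2\Big(1-\frac{y_3}{y_2}\Big)\Big(1-\frac{y_4}{y_2}\Big)=-y_4\Big(1-\frac{y_1}{y_4}\Big)\Big(1-\frac{y_2}{y_4}\Big)\,.
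\end{equation}
For $\im t>0$ the eigenvalue of strictly largest modulus is $y_2$ if $a>b$, and $y_4$ if $b>a$. Hence $D$ has no zeros in the upper half plane.

By \eqref{Xc}, all fixed points of $g_t$ with $\im t>0$ lie on the cones $C(Y)$. The contribution of $Y$ to the poles of $H$ is obtained by inverting the class $P_W$ of the conormal bundle. On $C(Y)$ the class $P_U$ vanishes, so we may invert $D$ instead. The details are in appendix \ref{app:K}. The outcome is that $H-\sum_YH_Y$ is holomorphic in the upper half plane, where
\begin{equation}\label{HY}
H_Y(t)=\frac1r\sum_{\gamma\in\G}\frac{1}{P_U\,D}\,.
\end{equation}
By \eqref{res} we conclude that $I[H]=\sum_YI[H_Y]$.

We use the first form of \eqref{D} if $a>b$ and the second if $b>a$. In both cases the two ratios of eigenvalues have the charges
\begin{equation}
\eps_1=i(a+b)\,,\qquad\eps_2=i|a-b|\,.
\end{equation}
If $y$ is $e^{\alpha t}$ times an $r$-th root of unity, then $(1-e^{r\alpha t})/(1-y)$ is a polynomial in $y$. Therefore
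\begin{equation}\label{HY2}
H_Y(t)=\frac{\sum_\lambda d_\lambda\,e^{\lambda t}}{(1-e^{r\w_1t})(1-e^{r\w_2t})(1-e^{r\eps_1t})(1-e^{r\eps_2t})}
\end{equation}
with a finite sum in the numerator.

The $d_\lambda$ are integers. Indeed, the eigenline of the dominant eigenvalue is preserved by $\G$, which commutes with $\zeta$. Call it $U_2$ if $a>b$ and $W_4$ if $b>a$. The geometric expansion of \eqref{HY} is then $\mathrm{sgn}(a-b)$ times the character of the $\G$-invariants in
\begin{equation}
\bigoplus_{n\geq0}\Sym U\otimes\Sym^nW\otimes U_2^{-n-1}\qquad\text{or}\qquad\bigoplus_{n\geq0}\Sym U\otimes\Sym^nU\otimes W_4^{-n-1}\,,
\end{equation}
respectively. This has integer coefficients, and so does its product with the denominator of \eqref{HY2}.

We now define the $S^3\times\C^2$ block proposed in \cite{PRZ}, with the Bernoulli factor removed from each double sine:
\begin{equation}\label{block}
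\B(x|\w_1,\w_2;\eps_1,\eps_2)=\prod_{j,k\geq0}\hat S_2(x+j\eps_1+k\eps_2|\w_1,\w_2)\,,\qquad \hat S_2=e^{-\frac{\pi i}{2}B_{2,2}}S_2\,.
\end{equation}
By \eqref{Nar}, $\log\hat S_2=I\big[(1-e^{\w_1t})^{-1}(1-e^{\w_2t})^{-1}\big]$. This is $O(e^{-\ell_0\im x})$ for bounded $\re x$. Since $\eps_1,\eps_2\in i\R_{>0}$, the product converges to a meromorphic function on $\C$. On $\mathcal C$ we have $|e^{\eps_jt}|\leq e^{-\ell_0|\eps_j|}<1$, so we may sum under the integral sign:
\begin{equation}
\log\B=I\left[\frac{1}{(1-e^{\w_1t})(1-e^{\w_2t})(1-e^{\eps_1t})(1-e^{\eps_2t})}\right].
\end{equation}
Comparing with \eqref{HY2} and \eqref{intrep}, and continuing in $x$, we reach the following result. \emph{If $\zeta$ is tangent to finitely many leaves $Y$, then for all $x$}
\begin{equation}\label{3Smain}
S_X(x)=e^{\frac{\pi i}{4!}B_X(x)}\prod_Y\prod_\lambda\B(x+\lambda\,|\,r\w_1,r\w_2;r\eps_1,r\eps_2)^{d_\lambda}\,,
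\end{equation}
\emph{where $r$, $\w_{1,2}$, $\eps_{1,2}$ and the integers $d_\lambda$ are those of the leaf $Y$.}

Both products are finite. The conjecture of \cite{PRZ} thus holds, provided that we allow inverse blocks and rescale the periods by the order of $\G$. The case $a=0$ is included. Then all of $Y$ consists of closed orbits, $\G$ need not be abelian, and \eqref{isolated} does not apply.

\subsubsection{The 7-sphere}

Let the coordinates of $\C^4$ have charges $\w_{1,2}=1\pm ia$ and $\w_{3,4}=1\pm ib$ with $a>b$. There are two leaves, both with trivial $\G$, and
\begin{equation}
S_4(x|\w_1,\w_2,\w_3,\w_4)=e^{\frac{\pi i}{4!}B_{4,4}(x)}\,\frac{\B(x-\w_2|\w_1,\w_2;\eps_1,\eps_2)}{\B(x-\w_2|\w_3,\w_4;\eps_1,\eps_2)}\,.
\end{equation}
This is a convergent counterpart of the formal splitting in \cite{PRZ}. It can be checked directly from $1/(P_UP_W)=(1/P_U-1/P_W)/D$.

\subsubsection{The manifold $SU(3)/U(1)$}

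The cone consists of traceless $3\times3$ matrices of rank one. The entry $z_{jk}$ has charge $2+i(\zeta_j-\zeta_k)$, where the $\zeta_j$ are distinct and sum to zero. The three $2\times2$ principal blocks give three leaves $S^3/\Z_2$, and $\Z_2$ acts as $-1$ on $U$ and $W$. For the block with indices $1,2$ we have $a=\frac12|\zeta_1-\zeta_2|$ and $b=\frac32|\zeta_3|$. With $\mu=1-i\max(a,b)$,
\begin{equation}
H_Y=\frac{\mathrm{sgn}(a-b)\,e^{-\mu t}(e^{\w_1t}+e^{\w_2t})}{(1-e^{2\w_1t})(1-e^{2\w_2t})(1-e^{\eps_1t})(1-e^{\eps_2t})}\,.
\end{equation}
Each leaf therefore gives two blocks with parameters $(2\w_1,2\w_2;\eps_1,\eps_2)$.

\section{Proper $G_2$-manifolds}\label{sec:G2}

The last class in B\"ar's list \cite{Bar} has a single Killing spinor $\eta$, which we normalise to unit length. We follow the conventions of \cite{PRZ}. The fields are $A_\mu$, scalars $\phi_A$ with $A=0,8,9$, auxiliary fields $K^m$ and a fermion $\Psi=(\lambda,\chi)$, split into two 8-component blocks. In block form
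\begin{equation}
\G^\mu=\begin{pmatrix}0&i\gamma^\mu\\-i\gamma^\mu&0\end{pmatrix},\quad
\G^8=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\G^9=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad \G^0=1\,.
\end{equation}
We have $\Gt^M=\G^M$ except for $\Gt^0=-\G^0$, and $\Lambda=\G^8\Gt^9\G^0$.

Both blocks of the supersymmetry parameter are multiples of $\eta$. The $R$-symmetry acts on the blocks as $SL_2$, so we may take $\eps=(\eta,0)$. Then $v^M=\eps\G^M\eps$ has $v^0=v^9=1$, and its other components vanish. The pure spinors satisfy $\nu^m\nu^m+\eps\eps=\frac12v^M\Gt_M=\mathrm{diag}(1,0)$, so they too lie in the upper block.

Consider configurations with $\phi_A=0$. There the variation of the fermion is
\begin{equation}
\deps\Psi=\tfrac12F_{\mu\nu}\G^{\mu\nu}\eps+K^m\nu_m\,.
\end{equation}
Since $\G^{\mu\nu}$ is block diagonal, we have
\begin{equation}\label{dchi}
\deps\chi=0\qquad\text{at }\phi_A=0\,.
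\end{equation}
The square of the supersymmetry is given in appendix B.3 of \cite{PRZ}. With $v^\mu=0$ and $\phi_A=0$ it reduces to $\deps^2A_\mu=\deps^2\phi_A=0$ and
\begin{align}
\deps^2K^m&=\big(\tfrac32\nu^{[m}\Lambda\nu^{n]}-\nu^{[m}\G^\mu\nabla_\mu\nu^{n]}\big)K_n\,,\\
\deps^2\Psi&=-(\eps\Gt^{AB}\Lambda\eps)\G_{AB}\Psi\,.
\end{align}
The first line vanishes because $\Lambda$ and $\G^\mu$ are off-diagonal. In the second we use $\Gt_{AB}\Lambda=-\varepsilon_{ABC}\G^C$. The matrix acting on $\Psi$ is then a non-zero multiple of
\begin{equation}
\G_{08}-\G_{89}=\begin{pmatrix}0&2\\0&0\end{pmatrix}.
\end{equation}
Thus $\deps^2$ is a null $R$-symmetry rotation,
\begin{equation}\label{null}
\deps^2\lambda=k\chi\,,\qquad\deps^2\chi=0\,,\qquad k\neq0\,.
\end{equation}

Localisation requires a fermionic functional $V$ of the fields with $\deps^2V=0$. At $\phi_A=0$ its part linear in the fermions has the form
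\begin{equation}
V_1=\int\Tr\,(J\lambda+J'\chi)\,,
\end{equation}
where $J$ and $J'$ depend on $A$ and $K$, possibly non-locally. By \eqref{null}, the condition $\deps^2V=0$ implies $k\int\Tr(J\chi)=0$ for all $\chi$. Hence $J=0$. The bosonic part of $\deps V$ at $\phi_A=0$ is then $\int\Tr(J'\deps\chi)$, which vanishes by \eqref{dchi}.

We have shown that \emph{on a proper $G_2$-manifold the bosonic part of every admissible term $\deps V$ vanishes at $\phi_A=0$, for all $A$ and $K$.} No connection is suppressed, so the path integral cannot be localised in this way, either to $G_2$-instantons or to any other proper subset of connections. Related difficulties are known for 4D $\mathcal N=1$ backgrounds without $R$-symmetry \cite{KLP}.

\section{Summary}\label{sec:summary}

We have evaluated the one-loop determinant of 7D supersymmetric Yang-Mills theory on an arbitrary Sasaki-Einstein manifold. The answer is
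\begin{equation}
\log S_X(x)=\frac{\pi i}{4!}B_X(x)+2\pi i\sum_{c,\ell,F}\Res_{t=\frac{i\ell}{1+ic}}\frac{e^{xt}}{t}\int_{V_F}\frac{\Td(V_F)}{(1-e^{t\w_F+u_0})\prod_j(1-e^{t\eps_j+u_j})}\,,
\end{equation}
with one term for each family $F$ of closed Reeb orbits and each of its periods. Isolated orbits give $S^1\times\C^3$ blocks. On a 3-Sasaki manifold with a Killing vector as in section \ref{sec:3S}, the answer is a finite product of $S^3\times\C^2$ blocks. On proper $G_2$-manifolds the standard supercharge cannot be used for localisation.

The full partition function remains unknown. Equation \eqref{inst} sums the point-like instantons only if one accepts the gluing rule of \cite{PRZ}, and it omits the membranes of \cite{MNT}. The leaves in \eqref{3Smain} are natural supports for such membranes, and it would be interesting to complete each block accordingly. For proper $G_2$-manifolds an exact calculation would need a different supercharge or a different method.

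\appendix

\section{Multiple sine functions}\label{app:sine}

Let $\re\w_k>0$ and $|\w|=\sum_k\w_k$. The multiple gamma function $\G_d(x|\w)$ is the regularised product of $(x+n\cdot\w)^{-1}$ over $n\in\Z^d_{\geq0}$, and
\begin{equation}
S_d(x|\w)=\G_d(x|\w)^{-1}\,\G_d(|\w|-x|\w)^{(-1)^d}\,.
\end{equation}
Put $h(t)=\prod_k(1-e^{\w_kt})^{-1}$. For $0<\re x<\re|\w|$, Narukawa's formula \cite{Narukawa} is
\begin{equation}\label{Nar}
\log S_d(x|\w)=\pi i\Res_{t=0}\frac{e^{xt}h(t)}{t}+\int_{\R+i0}e^{xt}h(t)\frac{dt}{t}\,,
\end{equation}
where the residue equals $(-1)^dB_{d,d}(x|\w)/d!$. If $\im x$ is big, the integrand decays exponentially between $\R+i0$ and $\mathcal C$. We can therefore move the contour to $\mathcal C$, and the formula then extends analytically to all large $x$.

By \eqref{H}, the numerator of \eqref{SX} is $\prod_j\G_d(x+\lambda_j|\w)^{-c_j}$. The charges $m\cdot R+\Delta$ in the denominator are counted by
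\begin{equation}
e^{\Delta t}H(t)=H(-t)=(-1)^d\sum_jc_j\,e^{(|\w|-\lambda_j)t}h(t)\,.
\end{equation}
The denominator thus contributes $\prod_j\G_d(|\w|-\lambda_j-x|\w)^{(-1)^dc_j}$, and $S_X(x)=\prod_jS_d(x+\lambda_j|\w)^{c_j}$. This step is standard for rational generating functions, compare \cite{KO}. Applying \eqref{Nar} to each factor gives \eqref{intrep}.

To prove \eqref{res}, note that the zeros of $1-c_ke^{\alpha_kt}$ form an arithmetic progression. Outside discs of radius $\varrho$ around them, this function is bounded away from zero. The radii $\rho$ for which the circle $|t|=\rho$ meets one of the discs have density $O(\varrho)$. For small $\varrho$ we can therefore choose circles of radii $\rho_n\to\infty$ that miss all the discs. On them $|f|\leq C'e^{C'\rho_n}$. On the arcs above $\mathcal C$ we have $\im t\geq\theta\rho_n/\sqrt{1+\theta^2}$, so their contribution tends to zero for large $x$. The same estimate applies to any sector above $\mathcal C$ whose sides avoid the directions of the progressions.

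\section{Equivariant K-theory calculations}\label{app:K}

\subsection{Poles from fixed points}

Fix $g=g_{t_*}$, and let $\mathcal R_g$ be the ring of rational functions on $T_\C$ that are regular at $g$. For a $T_\C$-variety $Z$, let $K(Z)$ be the Grothendieck group of equivariant coherent sheaves, tensored with $\mathcal R_g$ over the representation ring. For smooth $Z$ it is a ring.

An equivariant coherent sheaf on $C(X)$ is the restriction of a finitely generated graded $\A$-module, whose character is a rational function on $T_\C$. Modules supported at the apex are finite dimensional, so their characters are regular. Taking the character modulo $\mathcal R_g$ therefore defines an $\mathcal R_g$-linear map $\Pi$ on $K(C(X))$.

Thomason's theorem \cite{Thomason} states that $K(Z')=0$ if $g$ has no fixed point in $Z'$. Let $\iota:Z\to C(X)$ be a smooth closed invariant subvariety containing all fixed points of $g$. Applying the theorem to its complement shows that $\iota_*$ is onto, so $1=\iota_*\alpha$ for some $\alpha$. The self-intersection formula gives $1=\iota^*\iota_*\alpha=\lambda_{-1}(N^*)\,\alpha$, where $\lambda_{-1}(N^*)$ is the alternating sum of exterior powers of the conormal bundle. By the projection formula, any equivariant bundle $E$ satisfies
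\begin{equation}\label{loc}
\Pi(E)=\Pi\,\iota_*\big(E|_Z\cdot\lambda_{-1}(N^*)^{-1}\big)\,.
\end{equation}
None of the denominators below vanishes identically on the curve $g_t$. The resulting congruences can therefore be restricted to this curve near $t_*$.

\subsection{Families of closed orbits}

Take $Z$ to be the fixed set of $g$, and consider a component $C(F)$. A bundle $E$ on $V_F$, twisted by $e^n$, is the restriction of the module $\bigoplus_{k\geq0}H^0(V_F,E\otimes L^k)$. By Serre vanishing,
\begin{equation}
\Pi\,\iota_*(e^nE)=e^n\sum_{k\geq0}\chi(V_F,E\otimes L^k)\,e^{km_F}\mod\mathcal R_g\,.
\end{equation}
The isotropy groups of $V_F$ are subgroups of $\C^*$, and they act faithfully on $L$. Kawasaki's Riemann-Roch theorem \cite{Kawasaki} then takes the form
\begin{equation}
\chi(V_F,E\otimes L^k)=\int_{V_F}\ch(E)\,e^{ku_0}\Td(V_F)+\sum_{\xi\neq1}\xi^k\,p_\xi(k)\,,
\end{equation}
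where $\xi$ runs over finitely many roots of unity and the $p_\xi$ are polynomials. After summing over $k$, the $\xi$-term has poles only at $e^{m_F}=\xi^{-1}$. It is regular at $g$, where $e^{m_F}=1$. Hence
\begin{equation}\label{kaw}
\Pi\,\iota_*(e^nE)=\int_{V_F}\frac{e^n\ch(E)\Td(V_F)}{1-e^{m_F+u_0}}\mod\mathcal R_g\,.
\end{equation}

The only ambiguity in writing a bundle as $e^nE$ is $(n,E)\sim(n+m_F,E\otimes L)$. So $e^nE\mapsto e^n\ch E$ is a ring homomorphism from $K(C(F))$ to $H^\bullet(V_F)\otimes\mathcal R_g$ modulo $1-e^{m_F+u_0}$, and \eqref{kaw} factors through it. It sends $\lambda_{-1}(N^*)$ to $\prod_j(1-e^{n_j+u_j})$. This is invertible, because $g$ fixes no normal vector and so $e^{n_j}(g)\neq1$. Inserting the inverse in \eqref{loc} proves \eqref{polar}, together with its twisted version.

\subsection{3-Sasaki leaves}

Now take $Z$ to be the union of the cones $C(Y)$. Representations of $T\times\G$ give equivariant bundles on $C(Y)$. This defines a ring homomorphism from the $\mathcal R_g$-valued class functions $f$ on $\G$ to $K(C(Y))$. The sections of the bundle associated to a representation $E$ form the module $(\Sym U\otimes E)^\G$. It is finitely generated over $\A$, since $\C^2/\G$ maps properly, and hence finitely, to the completed cone. Molien's formula therefore gives
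\begin{equation}\label{molien}
\Pi\,\iota_*(f)=\frac1r\sum_{\gamma\in\G}\frac{f(\gamma)}{P_U(\gamma)}\mod\mathcal R_g\,.
\end{equation}

The Koszul complex of the origin is exact on $\C^2\setminus0$, so $P_U$ maps to zero. The conormal bundle is associated to $W$, so $\lambda_{-1}(N^*)$ is the image of $P_W$, and hence also of $D=P_W-P_U$. By \eqref{D}, $D(\gamma)$ is invertible in $\mathcal R_g$ for every $\gamma$. Thus $\lambda_{-1}(N^*)^{-1}$ is the image of $1/D$. Equations \eqref{loc} and \eqref{molien} now show that $H-\sum_YH_Y$ is regular at every $t_*$ in the upper half plane.

\end{document}
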